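# On the Optimal Accuracy of Rician Denoising and the Limits of 1-Laplacian Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately an image of bounded variation can be recovered from magnitude Magnetic Resonance data, and how much of this accuracy Total Variation (TV) models deliver. With $L$ voxels per side, the best possible worst-case mean square error has order $L^{-2/3}$ for slices and $L^{-6/7}$ for volumes. It is attained by a convex problem for a weighted 1-Laplacian on the dyadic tree. The 1-Laplacian equation built on the exact Rician likelihood reaches only the exponent $1/2$, whichever solution and regularization parameter are chosen. The Gaussian ROF model followed by a pointwise correction does better, with exponent $2/3$. Finally, a Peierls argument shows that no convex pointwise fidelity term improves on $2/3$. Hence every such TV model is suboptimal for volumes by a power of $L$.

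**Keywords:** 1-Laplacian · Total Variation · Rician denoising · Minimax rate · Non-convex energy · Random field · Magnetic Resonance Imaging

## 1 Introduction

Many denoising models are designed by adding the negative log-likelihood of the noise to the Total Variation. For Gaussian noise this gives the ROF model (Rudin et al. 1992). For other noise laws it often gives a non-convex energy. The resulting analytical and numerical difficulties are accepted in the expectation of a more accurate image.

Magnetic Resonance Imaging (MRI) is a leading example. The modulus of a complex Gaussian measurement follows a Rician law, which is far from Gaussian where the signal is weak (Henkelman 1985; Gudbjartsson and Patz 1995). The corresponding TV energy was introduced by Martín et al. (2011) and Getreuer et al. (2011). Convex substitutes appear in the latter work and in Chen and Zeng (2015). Martín, Schiavi and Segura de León (2017) developed the existence theory of the associated 1-Laplacian equation. They also solved it numerically, and concluded from their experiments that the exact model is better suited to Rician data than its approximations. It remained unknown how close any of these solutions is to the clean image, and how close any method can be.

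For Gaussian noise both questions have been answered. On a grid with $L$ points per side, in dimension at least two, the minimax mean square error over a ball of $BV$ is $L^{-1}$ up to logarithms, and ROF attains it (Hütter and Rigollet 2016; Sadhanala et al. 2016). The continuous setting is treated by del Álamo et al. (2021). Ray and Schmidt-Hieber (2016) showed that singular points of a nonlinear observation change minimax rates. They consider one-dimensional Hölder signals and nonlinearities with infinite derivative. The Rician mean has instead a vanishing derivative at zero, and we know of no earlier minimax rate for Rician image denoising.

Here we answer both questions. The worst-case error is $L^{-\alpha+o(1)}$, with the following exact values of $\alpha$.

| Method | Slices | Volumes |
|---|---|---|
| TV with the Rician likelihood, best parameter | $1/2$ | $1/2$ |
| TV with the best convex pointwise fidelity | $2/3$ | $2/3$ |
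| Best of all estimators | $2/3$ | $6/7$ |

A heuristic computation explains the table. A faint pattern of height $\delta$ in the unit ball of $BV$ can have cells of side $\delta L$ voxels. It changes the law of each voxel by $\delta^2$, so it is detectable when $\delta^4(\delta L)^N\gtrsim1$, where $N$ is the dimension. The 1-Laplacian keeps the pattern only if the mean reaction term exceeds the curvature $1/(\delta L)$. A monotone reaction term weak enough to ignore the noise has mean of order at most $\delta^2$. The Rician one vanishes at $u=0$, and its mean is only of order $\delta^3$. These three conditions give the three exponents.

The most delicate point is to treat all convex fidelities at once. Their level sets minimize the perimeter in a random field, as in the random field Ising model (Imry and Ma 1975; Imbrie 1985; Ding and Zhuang 2024). In our case the field has neither symmetry nor moment bounds. We combine restricted energies, in the spirit of Pirogov–Sinai theory, with the coarse-graining of Fisher et al. (1984).

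Section 2 contains the statements and some tools. The minimax problem is solved in Section 3, and the non-convex equation is studied in Section 4. Section 5 proves the barrier for convex models.

## 2 Preliminaries

### 2.1 The denoising problem and the main results

Let $N\in\{2,3\}$, $L=2^K$ with $K\ge1$ an integer, $\Omega=(0,L)^N$ and $n=L^N$. We denote by $\mathcal D_j$ the family of dyadic subcubes of side $2^j$, and call those in $\mathcal D_0$ voxels. The parent of a dyadic cube $Q$ is $Q^+$, and $w_Q$ is the mean of $w$ on $Q$. We write
$$TV(w)=\int_\Omega|Dw|,\qquad \|w\|_q^q=\frac1n\int_\Omega|w|^q .$$
The letters $c,C$ denote positive absolute constants. For $BV$ functions and the perimeter $\operatorname{Per}$ we refer to Ambrosio et al. (2000).

A clean image is a function $u_0\ge0$ which is constant on voxels. The datum is
$$f=|u_0+\zeta_1+i\zeta_2|,$$
where $\zeta_1,\zeta_2$ take independent standard Gaussian values on the voxels. Thus intensities are measured in units of the noise level $\sigma$. For $0\le\tau\le1$ we consider the classes
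$$\mathcal U(\tau)=\{u_0: TV(u_0)\le\tau n\},\qquad \mathcal V=\{u_0\in\mathcal U(1/L): u_0\le1\}.$$
When $\Omega$ is rescaled to the unit cube, $\mathcal V$ consists of the images whose height and total variation are at most one. An estimator $\hat u$ is a measurable function of $f$, and its risk on a class $\mathcal U$ is
$$\mathcal R(\hat u,\mathcal U)=\sup_{u_0\in\mathcal U}\mathbb E\|\hat u-u_0\|_2^2 .$$

Let $\mathbb P_a$ be the law of $|a+\zeta_1+i\zeta_2|$ in one voxel, and let $\mu(a)$ be its mean. Put $\psi=\mu^{-1}$ on $[\mu(0),\infty)$ and $\psi=0$ on $(-\infty,\mu(0))$. For $0\le J\le K$ define the *tree variation*
$$\Phi_J(v)=\min\sum_{j<J}\omega_j\sum_{Q\in\mathcal D_j}|x_Q-x_{Q^+}|,\qquad \omega_j=(J-j)2^{jN/2}.$$
The minimum runs over all real families $(x_Q)$, indexed by $\mathcal D_0\cup\dots\cup\mathcal D_J$, which agree with $v$ on voxels. We set $\Phi_J(v)=\infty$ if $v$ is not constant on voxels. For $\Phi=\Phi_J$ or $\Phi=TV$ consider
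$$\hat v=\operatorname*{arg\,min}_{v\in L^2(\Omega)}\ \Phi(v)+\frac\lambda2\int_\Omega(v-f)^2,\qquad \hat u=\psi(\hat v).\tag{1}$$
This strictly convex problem has exactly one solution. On a tree it can be solved by dynamic programming (Kolmogorov et al. 2016). Inverting the Rician mean is a classical bias correction (Henkelman 1985; Koay and Basser 2006).

**Theorem 1.** *For all $L$ and $0\le\tau\le1$,*
$$c\big(\tau^{\frac{2N}{N+4}}+n^{-1/2}\big)\le\inf_{\hat u}\mathcal R(\hat u,\mathcal U(\tau))\le C\big(\tau^{\frac{2N}{N+4}}+n^{-1/2}\big).$$
*The upper bound is attained by (1) with $\Phi=\Phi_J$, $\lambda=1$ and a suitable $J$. The choice $J=K$, which does not depend on $\tau$, loses at most a factor $CK^2$. The minimax risk on $\mathcal V$ has order $L^{-2N/(N+4)}$.*

The non-convex model is defined through
$$h(t,f)=\frac{t^2}2-\log I_0(tf),\qquad h'(t,f)=t-f\,r(tf),\qquad r=\frac{I_1}{I_0},$$
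where $I_0,I_1$ are the modified Bessel functions. Its energy is $TV(u)+\lambda\int_\Omega h(u,f)$, and its equation is
$$-\operatorname{div}\Big(\frac{Du}{|Du|}\Big)+\lambda h'(u,f)=0\quad\text{in }\Omega,\tag{2}$$
with homogeneous Neumann conditions. By a solution we mean a non-negative $u\in BV(\Omega)\cap L^2(\Omega)$ with $-\lambda h'(u,f)\in\partial TV(u)$. The weak solutions of Martín et al. (2017, Section 3.1) satisfy this inclusion.

**Theorem 2.** *There is $\lambda_0>0$ such that the following holds for all large $L$.*

1. *For some $u_0\in\mathcal V$, with probability at least $1-C/n$, every solution of (2), for every $\lambda>0$, satisfies $\|u-u_0\|_2^2\ge cL^{-1/2}$.*
2. *If $\hat u$ is a non-negative global minimizer for $\lambda=\lambda_0K^{-2}$, then $\mathcal R(\hat u,\mathcal V)\le CKL^{-1/2}$.*

A *convex TV estimator* has the form $\hat u=\phi(\hat v)$, where $\hat v$ is a finite-energy minimizer of
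$$TV(v)+\int_\Omega\ell(v,f)$$
among functions with values in an interval $I$. The fidelity $\ell:I\times[0,\infty)\to\mathbb R$ is convex in its first variable and Borel in the second. The map $\phi:I\to\mathbb R$ is continuous and non-decreasing, and its range contains $(0,1)$. All three of $I,\ell,\phi$ may depend on $L$.

**Theorem 3.** *There is $\lambda_0>0$ such that the following holds for all large $L$.*

1. *The convex TV estimator (1) with $\Phi=TV$ and $\lambda=\lambda_0K^{-2}$ satisfies $\mathcal R(\hat u,\mathcal V)\le CK^{4/3}L^{-2/3}$.*
2. *Every convex TV estimator satisfies $\mathcal R(\hat u,\mathcal V)\ge e^{-2(\log K)^5}L^{-2/3}=L^{-2/3-o(1)}$.*

**Remark 1.** In Theorem 2(1), both $\lambda$ and the solution may be selected with knowledge of $u_0$. The conclusion therefore does not depend on the uniqueness question raised by Martín et al. (2017), or on which solution an algorithm finds.

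**Remark 2.** Theorem 3(2) covers the denoising models of Getreuer et al. (2011) and Chen and Zeng (2015) in their range of convexity. It also covers ROF applied to $f^2$, or to variance-stabilized data (Foi 2011), followed by a continuous monotone correction.

### 2.2 A degenerate mean

We use the Hoeffding and Bernstein inequalities and the two following facts (Boucheron et al. 2013). An $M$-Lipschitz function $Y$ of a standard Gaussian vector satisfies
$$\mathbb E\,e^{s(Y-\mathbb EY)}\le e^{s^2M^2/2},\qquad s\in\mathbb R.\tag{3}$$
If a function $Y$ of $m$ independent variables changes by at most $M$ when one variable is changed, then
$$\mathbb P(|Y-\mathbb EY|>t)\le2e^{-2t^2/(mM^2)}.\tag{4}$$

**Lemma 1.** *For $a,b\ge0$,*
$$c\,|a-b|\min(1,a\vee b)\le|\mu(a)-\mu(b)|\le C|a-b|\min(1,a\vee b).\tag{5}$$
*Consequently, for $x,y\in\mathbb R$,*
$$|\psi(x)-\psi(y)|^2\le C\big(|x-y|+|x-y|^2\big).\tag{6}$$
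*Moreover, if $ma^4\le1$, then*
$$\sup_A|\mathbb P_a^{\otimes m}(A)-\mathbb P_0^{\otimes m}(A)|\le\tfrac12a^2\sqrt m.\tag{7}$$

**Proof:** The function $z\mapsto\mathbb E|z+\zeta|$ on $\mathbb R^2$ is radial, smooth, convex and 1-Lipschitz. Its Laplacian at the origin is $\mathbb E|\zeta|^{-1}>0$. So $\mu'$ is non-decreasing, $\mu'\le1$ and $\mu'(0)=0<\mu''(0)$. Hence $\mu'(t)$ is comparable to $\min(1,t)$, which gives (5). Since $a\vee b\ge|a-b|$, (6) follows.

Next,
$$\frac{d\mathbb P_a}{d\mathbb P_0}(|\zeta|)=e^{-h(a,|\zeta|)}=\frac{e^{-a^2/2}}{2\pi}\int_0^{2\pi}e^{a(\zeta_1\cos\theta+\zeta_2\sin\theta)}d\theta .$$
A Gaussian integration shows that the second moment of this density is $I_0(a^2)\le e^{a^4/4}$. By the Cauchy–Schwarz inequality, the left side of (7) is at most $\frac12(e^{ma^4/4}-1)^{1/2}$, and (7) follows. ∎

### 2.3 Three properties of the variation

**Lemma 2.** *Let $\Phi$ be $TV$ or $\Phi_J$, and let $p\in\partial\Phi(v)$. Then $|\int_\Omega pw|\le\Phi(w)$ for all $w\in L^2(\Omega)$. Moreover, $\int_\Omega p\,\Theta(v)=\Phi(\Theta(v))$ for every non-decreasing Lipschitz function $\Theta$.*

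**Proof:** Since $\Phi$ is an extended seminorm, we have the first claim and $\int_\Omega pv=\Phi(v)$. We may assume that $\Theta$ is 1-Lipschitz. Then
$$\Phi(\Theta(v))+\Phi(v-\Theta(v))=\Phi(v).\tag{8}$$
For $TV$ this is the coarea formula. For $\Phi_J$ it follows by applying $\Theta$ to an optimal family $(x_Q)$. Thus the inequalities $\int_\Omega pw\le\Phi(w)$ for $w=\Theta(v)$ and $w=v-\Theta(v)$ add up to an equality. ∎

**Lemma 3.** *Let $T\in\mathcal D_k$ and $w\in BV(T)$. For $j<k$,*
$$\sum_{Q\in\mathcal D_j,\ Q\subset T}|Q|\,|w_Q-w_{Q^+}|\le C2^j\int_T|Dw|.\tag{9}$$
*If $e$ is constant on voxels and $|e_Q|\le\theta|Q|^{-1/2}$ for all dyadic $Q\subset T$, then*
$$\Big|\int_Tew\Big|\le C\theta\kappa\int_T|Dw|+|e_T|\int_T|w|,\tag{10}$$
*where $\kappa=K$ if $N=2$ and $\kappa=1$ if $N=3$.*

**Proof:** Inequality (9) is Poincaré's inequality on each parent cube. For (10), write
$$\int_Tew=|T|e_Tw_T+\sum_{Q\subsetneq T}|Q|\,e_Q\,(w_Q-w_{Q^+}),$$
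and use (9) together with $\sum_{j<k}2^{j(1-N/2)}\le C\kappa$. ∎

Estimates like (10) also underlie the Gaussian theory cited above.

The lower bounds for TV models use striped images. Let $\delta\in[1/L,1/4]$ be a power of two and let $b\in\{0,1/2\}$. On $\Omega^-=\Omega\cap\{x_1<L/2\}$, let $u^{\delta,b}$ take the values $0$ and $\delta$ alternately on slabs of width $\delta L$ orthogonal to the $x_1$ axis. Elsewhere put $u^{\delta,b}=b$. Then $u^{\delta,b}\in\mathcal V$.

**Lemma 4.** *If $TV(w)\le L^{N-1}/8$, then $\int_{\Omega^-}|w-u^{\delta,b}|\ge\delta n/8$.*

**Proof:** Let $x$ lie in a slab with value $0$, and let $x'$ be its translate by $\delta L$ into the next slab. Then
$$\delta\le|w-u^{\delta,b}|(x)+|w-u^{\delta,b}|(x')+|w(x')-w(x)|.$$
Integrating in $x$ gives $\delta n/4\le\int_{\Omega^-}|w-u^{\delta,b}|+\delta L\,TV(w)$. ∎

## 3 Solving the minimax problem

### 3.1 Splitting the noise

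Let $e=f-\mu(u_0)$ and fix $J$. For $Q\in\mathcal D_j$ with $1\le j\le J$, let $d_Q$ equal $e_{Q'}-e_Q$ on each child $Q'$ of $Q$ and vanish outside $Q$. We have the orthogonal expansion
$$e=\sum_{T\in\mathcal D_J}e_T1_T+\sum_Qd_Q .$$
Let $e'$ be the sum of those $d_Q$ with $\max|d_Q|\le(J-j+1)2^{-jN/2}$, and let $e''=e-e'$. Level-dependent thresholds of this kind go back to Delyon and Juditsky (1996).

By (3), each value of $2^{jN/2}d_Q$ has Gaussian tails with absolute constants. Therefore
$$\mathbb E\|e''\|_2^2\le2^{-JN}+C\sum_{j=1}^J2^{-jN}e^{-c(J-j)^2}\le C2^{-JN}.\tag{11}$$
On the other hand, $e'_T=0$ for $T\in\mathcal D_J$. For $Q\in\mathcal D_j$ with $j<J$,
$$|e'_Q|\le\sum_{i=j+1}^J(J-i+1)2^{-iN/2}\le(J-j)2^{-jN/2}=\frac{\omega_j}{|Q|}.$$
It follows that
$$\lambda\Big|\int_\Omega e'w\Big|\le\Phi(w)\quad\text{for all }w\in L^2(\Omega)\tag{12}$$
in each of two cases:

- $\Phi=\Phi_J$ and $\lambda=1$. Here we expand $w=\sum_Tx_T1_T+\sum_Q(x_Q-x_{Q^+})1_Q$ with an optimal family.
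- $\Phi=TV$, $J=K$ and $\lambda=\lambda_0K^{-2}$ with $\lambda_0$ small. Here we use (10) with $\theta=K$.

### 3.2 An a priori estimate

Bounding $\hat v-\mu(u_0)$ in $L^2$ and then applying (6) would give only the exponent $1/2$. We use instead a test function which gives more weight to dark levels. For $0<\delta\le1$ set
$$\Psi(t)=\int_\delta^{t\vee\delta}\Big(1+\frac1s\Big)ds .$$

**Proposition 1.** *In both cases above, for every bounded deterministic $\tilde u\ge0$, the estimator (1) satisfies*
$$\mathbb E\|\hat u-u_0\|_2^2\le C\Big(\delta^2+2^{-JN/2}+\delta^{-1/4}\|\tilde u-u_0\|_{9/4}^{9/4}+\frac{\Phi(\Psi(\tilde u))}{\lambda n}\Big).$$

**Proof:** Let $v$ solve (1) with datum $\mu(u_0)+e'$, and put $u=\psi(v)$. Resolvents are non-expansive, so $\|\hat v-v\|_2\le\|e''\|_2$. By (6) and (11), $\mathbb E\|\hat u-u\|_2^2\le C2^{-JN/2}$. It remains to estimate $u-u_0$.

For $a,b\ge0$ put $d=|a-b|$ and
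$$B(a,b)=\int_b^a(\mu(t)-\mu(b))\Psi'(t)\,dt .$$
For $t>\delta$ between $a$ and $b$, (5) gives
$$c|t-b|\le|\mu(t)-\mu(b)|\,\Psi'(t)\le Cd\,(2+d/t).$$
Integrating, we find $c(a\vee\delta-b\vee\delta)^2\le B(a,b)\le Cd^2(2+\log(1+d/\delta))$. Thus
$$d^2\le C(\delta^2+B(a,b)),\qquad B(a,b)\le C(\delta^2+\delta^{-1/4}d^{9/4}).\tag{13}$$

We have $p=\lambda(\mu(u_0)+e'-v)\in\partial\Phi(v)$, and $\Psi\circ\psi$ is non-decreasing and Lipschitz. Lemma 2 and (12) yield
$$\lambda\int_\Omega(v-\mu(u_0))(\Psi(u)-\Psi(\tilde u))=\int_\Omega(\lambda e'-p)(\Psi(u)-\Psi(\tilde u))\le2\Phi(\Psi(\tilde u)).$$
Replacing $v$ by $\mu(u)$ does not increase the first integrand. Indeed, they differ only where $v<\mu(0)$, and there $\Psi(u)=0\le\Psi(\tilde u)$. Since $\mu$ is increasing,
$$(\mu(u)-\mu(u_0))(\Psi(u)-\Psi(\tilde u))\ge\int_{\tilde u}^u(\mu(t)-\mu(u_0))\Psi'(t)\,dt=B(u,u_0)-B(\tilde u,u_0).$$
Hence $\int_\Omega B(u,u_0)\le\int_\Omega B(\tilde u,u_0)+2\Phi(\Psi(\tilde u))/\lambda$, and (13) finishes the proof. ∎

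### 3.3 The upper bounds

**Proof of Theorem 3(1):** Take $\tilde u=u_0$. Since $\Psi$ is $(2/\delta)$-Lipschitz, Proposition 1 bounds the risk by
$$C\Big(\delta^2+n^{-1/2}+\frac{K^2}{\delta L}\Big).$$
Choose $\delta=(K^2/L)^{1/3}$. ∎

For Theorem 1, put $\delta_j=2^{-jN/4}$. Let $J_*$ be the largest $j\le K$ with $2^j\tau\le\delta_j$, and let $\delta=\delta_{J_*}$. Then
$$J_*=K\qquad\text{or}\qquad 2^{J_*}\tau>\delta/4.\tag{14}$$
So $\delta^2$ is comparable to $\tau^{2N/(N+4)}+n^{-1/2}$.

**Proof of the upper bounds in Theorem 1:** We show that for every $J\ge J_*$ the risk is at most $C(1+J-J_*)^2\delta^2$.

For $Q\in\mathcal D_j$ with $j<J$, let $\Delta_Q=(u_0)_Q-(u_0)_{Q^+}$. By (9),
$$\sum_{Q\in\mathcal D_j}|\Delta_Q|\le C2^{j(1-N)}\tau n.\tag{15}$$
Discard $Q$ if $j<J_*$ and $|\Delta_Q|\le\delta_j$. Starting from $y_T=(u_0)_T$ on $\mathcal D_J$, put $y_Q=y_{Q^+}$ if $Q$ is discarded, and $y_Q=y_{Q^+}+\Delta_Q$ otherwise. Let $\tilde u=y_Q\vee0$ on each voxel $Q$.

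Since $N\le3$ and $2^{J_*}\tau\le\delta$, we have
$$\delta_j^{5/4}\,2^j\tau\le2^{-(J_*-j)/16}\delta^{9/4}\qquad(j<J_*).\tag{16}$$
By (15), the discarded terms of level $j$ satisfy $\|\sum\Delta_Q1_Q\|_{9/4}^{9/4}\le C\delta_j^{5/4}2^j\tau$. Minkowski's inequality and (16) then give $\|\tilde u-u_0\|_{9/4}\le C\delta$.

We bound $\Phi_J(\Psi(\tilde u))$ using the family $x_Q=\Psi(y_Q)$. If $j<J_*$ and $Q$ is not discarded, then
$$|x_Q-x_{Q^+}|\le|\Delta_Q|+\log\Big(1+\frac{|\Delta_Q|}\delta\Big)\le5|\Delta_Q|\,\delta_j^{-3/4}\delta^{-1/4},$$
because $\log(1+s)\le4s^{1/4}$. By (15) and (16), such a level contributes at most
$$C(J-j)\,\delta_j^{5/4}2^j\tau\,\delta^{-1/4}n\le C(J-j)2^{-(J_*-j)/16}\delta^2n.$$
If $j\ge J_*$, we use $|x_Q-x_{Q^+}|\le2|\Delta_Q|/\delta$. The contribution of the level is then at most
$$C(J-j)2^{j(1-N/2)}\tau n/\delta\le C(J-j)\delta^2n.$$
Therefore $\Phi_J(\Psi(\tilde u))\le C(1+J-J_*)^2\delta^2n$. Since $2^{-JN/2}\le\delta^2$, Proposition 1 gives the claim. ∎

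### 3.4 No estimator does better

**Proof of the lower bounds in Theorem 1:** We use Assouad's method (see Tsybakov 2009). Let $a=\delta/12$. On each cube of $\mathcal D_{J_*}$, choose $u_0=0$ or $u_0=a$ by an independent fair coin. If $J_*=K$, then $TV(u_0)=0$. Otherwise (14) gives $TV(u_0)\le Na2^{-J_*}n\le\tau n$. So all these images belong to $\mathcal U(\tau)$, and to $\mathcal V$ when $\tau=1/L$.

Each cube has $\delta^{-4}$ voxels, and the data outside it are independent of its coin and its own data. By (7), any guess of the coin is wrong with probability at least $1/4$. Consequently, at every point and for every estimator, the mean square error averaged over the coins is at least $a^2/16$. ∎

## 4 Accuracy of the non-convex model

We use the following bounds, valid for $s>0$ (Amos 1974):
$$\frac s2-\frac{s^3}8\le\frac{s}{1+\sqrt{1+s^2}}\le r(s)<1,\qquad 0<r'(s)<\frac{r(s)}s<\frac12.\tag{17}$$

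### 4.1 A lower bound for every solution

**Proof of Theorem 2(1):** Let $\beta>0$ be a small constant, fixed below. Let $\delta$ be the power of two in $(\beta L^{-1/4}/2,\beta L^{-1/4}]$, and take $u_0=u^{\delta,1/2}$. Fix $M$ with $Mr(M/4)>14$, and put $\xi=f^2-2-u_0^2$. The values of $\xi$ are independent and centered, with uniformly exponential tails.

With probability at least $1-C/n$, the following properties hold, with constants independent of $\beta$:

- at least $cn$ voxels outside $\Omega^-$ have $f\ge M$;
- $\int_\Omega f^4\le Cn$;
- $|\xi_Q|\le CK|Q|^{-1/2}$ for all dyadic $Q$.

The first two follow from Chebyshev's inequality. The third follows from Bernstein's inequality and a union bound. We work on this event, and let $u$ be any solution of (2).

**Case $\lambda\ge1$.** Lemma 2 with $w=1_X$ gives $|\int_Xh'(u,f)|\le6$ for every voxel $X$. Suppose that $u_0=1/2$ and $f\ge M$ on $X$, and that $\int_X(u-u_0)^2\le1/32$. Then $\int_Xu\le1$, and $u\ge1/4$ on at least half of $X$. Thus
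$$-\int_Xh'(u,f)\ge\tfrac12Mr(M/4)-1>6,$$
which is impossible. So each such voxel contributes at least $1/32$, and $\|u-u_0\|_2^2\ge c$.

**Case $\lambda\le1$.** Let $\varphi=(\delta-u)^+$. By (17),
$$h'(u,f)\le u\Big(1-\frac{f^2}2\Big)+\frac{u^3f^4}8\le-\frac{u\xi}2+\frac{u^3f^4}8 .$$
The product $u\varphi=\varphi(\delta-\varphi)$ is bounded by $\delta^2$ and is a $\delta$-Lipschitz function of $\varphi$. Lemma 2 with $\Theta(t)=-(\delta-t)^+$, followed by (10), gives
$$TV(\varphi)=\lambda\int_\Omega h'(u,f)\varphi\le CK^2\delta\,TV(\varphi)+CK\delta^2n^{1/2}+C\delta^4n.$$
For large $L$, the first term on the right is absorbed and the second is dominated by the third. Hence
$$TV(u\wedge\delta)=TV(\varphi)\le C\beta^4L^{N-1}.$$
Choose $\beta$ so that $C\beta^4\le1/8$. On $\Omega^-$ we have $|u-u_0|\ge|u\wedge\delta-u_0|$. Lemma 4 now yields $\|u-u_0\|_2\ge\|u-u_0\|_1\ge\delta/8$. ∎

### 4.2 Global minimizers attain the exponent 1/2

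**Proof of Theorem 2(2):** The function $h(\cdot,f)$ is strictly increasing on $[f,\infty)$, so truncation shows that $\hat u\le\max f$.

Let $e^t=h'(t,f)-\mathbb Eh'(t,f)$. By (17), $h'(t,f)$ is 2-Lipschitz in $f$, and $|\partial_te^t|\le f^2+3$. Apply (3) and a union bound over the dyadic cubes and over $t\in n^{-1}\mathbb Z\cap[0,K]$. With probability at least $1-e^{-cK^2}$ we obtain
$$\max f\le K,\qquad |(e^t)_Q|\le K|Q|^{-1/2}\quad\text{for all dyadic $Q$ and all }t\in[0,K].$$
By the Cauchy–Schwarz inequality, the complementary event contributes less than $1/L$ to the risk.

The quantity $H(a,b)=\mathbb E_b[h(a,f)-h(b,f)]$ is the relative entropy of $\mathbb P_b$ with respect to $\mathbb P_a$. Jensen's inequality and (3) give, for every $s$,
$$H(a,b)\ge s(\mu(b)-\mu(a))-\log\mathbb E_ae^{s(f-\mu(a))}\ge s(\mu(b)-\mu(a))-s^2/2 .$$
So $H(a,b)\ge\frac12(\mu(a)-\mu(b))^2$. Now write
$$\int_\Omega\big(h(\hat u,f)-h(u_0,f)\big)=\int_\Omega H(\hat u,u_0)+\int_0^K\!\!\int_\Omega e^t\,\big(1_{\{\hat u>t\}}-1_{\{u_0>t\}}\big)\,dx\,dt.$$
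By (10) and the coarea formula, the last term has modulus at most
$$CK^2\big(TV(\hat u)+TV(u_0)\big)+K^2n^{1/2}.$$
Compare the energies of $\hat u$ and $u_0$. If $\lambda_0$ is small, the term $TV(\hat u)$ is absorbed, and we get $\|\mu(\hat u)-\mu(u_0)\|_2^2\le CK^2/L$. The conclusion follows from (6). ∎

## 5 A barrier for all convex models

This section proves Theorem 3(2). For $N=2$ it follows from Theorem 1, so let $N=3$.

### 5.1 Level sets

The next lemma is well known (see Chambolle and Darbon 2009). We include a proof because our fidelity terms are quite general.

**Lemma 5.** *Given a convex TV estimator and $t\in(0,1)$, there is a Borel function $g=g(f)$ of the voxel value such that $\{\hat u>t\}$ minimizes $\operatorname{Per}(F;\Omega)+\int_Fg$ among all $F\subset\Omega$.*

**Proof:** The point $s=\max\{\phi\le t\}$ is interior to $I$, and $\{\hat u>t\}=\{\hat v>s\}$. Let $g$ be the right derivative of $\ell(\cdot,f)$ at $s$. For small $\epsilon>0$ put
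$$w_\epsilon=\min\big(1,(\hat v-s)^+/\epsilon\big),\qquad v_\epsilon=\hat v+\epsilon(1_F-w_\epsilon).$$
Then $v_\epsilon$ takes values in $I$. Convexity gives $\ell(v_\epsilon,f)-\ell(\hat v,f)\le\epsilon(1_F-w_\epsilon)g+o(\epsilon)$. The remainder is uniform because $f$ takes finitely many values. By (8) and the minimality of $\hat v$,
$$TV(w_\epsilon)+\int_\Omega w_\epsilon g\le\operatorname{Per}(F;\Omega)+\int_Fg+o(1).$$
Let $\epsilon\to0$ and use lower semicontinuity. ∎

### 5.2 Proof of the lower bound

Let $\delta$ be the power of two in $(L^{-1/3}/(2K),L^{-1/3}/K]$, and put
$$\varepsilon=e^{-(\log K)^5},\qquad \eta=1/\log K.$$
It is enough to derive a contradiction, for large $L$, from $\mathcal R(\hat u,\mathcal V)<\varepsilon\delta^2/4$. Under this assumption the set $E=\{\hat u>\delta/2\}$ satisfies
$$\mathbb E\,\big|E\,\triangle\,\{u_0=\delta\}\big|\le\varepsilon n\qquad\text{for }u_0\in\{0,\ \delta,\ u^{\delta,0}\}.\tag{18}$$
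Let $g$ be given by Lemma 5 for $t=\delta/2$, and let $\tilde g$ be its truncation to $[-\eta,\eta]$. We call a voxel *strong* if $|g|>\eta$ on it.

**Step 1. Accuracy on constant images forces the field to be weak.** Let $T$ be a dyadic cube of side $m$. Comparing $E$ with $E\cup T$ and $E\setminus T$ gives
$$-\int_{T\setminus E}g\le6m^2,\qquad\int_{T\cap E}g\le6m^2.\tag{19}$$
First take $12/\eta\le m<24/\eta$. If $g<-\eta$ throughout $T$, then $|T\cap E|\ge|T|/2$. Summing over $T$ and using (18) with $u_0=0$, we get $\mathbb P_0(g<-\eta)^{m^3}\le2\varepsilon$. In the same way, $\mathbb P_\delta(g>\eta)^{m^3}\le2\varepsilon$. Both probabilities are therefore at most $e^{-c(\log K)^2}$. By (7), under either law a voxel is strong with probability at most $K^{-80}$.

Now take $K^{20}/2<m\le K^{20}$. If $T$ has no strong voxel, (19) gives $-\int_T\tilde g\le6m^2+|T\cap E|$. In any case $-\int_T\tilde g\le m^3$. Taking expectations and averaging over $T$, we obtain
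$$-\mathbb E_0\tilde g\le6/m+\varepsilon+m^3K^{-80}\le CK^{-20}.$$
Similarly $\mathbb E_\delta\tilde g\le CK^{-20}$. The two means differ by at most $\delta^2$, so
$$|\mathbb E_0\tilde g|+|\mathbb E_\delta\tilde g|\le CK^{-20}.\tag{20}$$

**Step 2. A coercivity estimate in every block.** From now on $u_0$ is $0$ or $u^{\delta,0}$. Let $R$ be the power of two in $(K^6/2,K^6]$, and put $\Lambda=KR^{3/2}$. Note that
$$K\Lambda/R^2\le2/K.\tag{21}$$
We call the dyadic cubes of side $R$ *blocks*. The image $u_0$ is constant on each block. For a block $Q$ let
$$Y_Q=\sup_F\Big(\Big|\int_{F\cap Q}\tilde g\Big|-\frac12\operatorname{Per}(F;Q)\Big).$$
By Hoeffding's inequality and a union bound, with probability at least $3/4$ the function $\tilde g-\mathbb E\tilde g$ satisfies the hypothesis of Lemma 3 in $Q$ with $\theta=C\eta\sqrt{\log R}$. This number tends to zero. Since $N=3$, (10) and (20) then give $Y_Q\le R^{3/2}$.

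Changing one voxel changes $Y_Q$ by at most $2$. So (4) yields first $\mathbb EY_Q\le CR^{3/2}$, and then $\mathbb P(Y_Q>\Lambda)\le e^{-cK^2}$. The number of strong voxels in $Q$ has mean at most one, and (4) gives the same tail bound for it. Hence the event
$$\mathcal G=\{\text{every block $Q$ has }Y_Q\le\Lambda\text{ and at most $\Lambda$ strong voxels}\}$$
has probability at least $1-e^{-cK^2}$.

**Step 3. The energy of each phase is almost additive.** A *region* $A$ is a union of blocks, taken together with the faces between them, and $\#A$ is its number of blocks. Define
$$W(F;A)=\operatorname{Per}(F;A)+\int_{A\cap F}g^++\int_{A\setminus F}g^--\int_A\tilde g^- .$$
By Lemma 5, $E$ minimizes $W(\cdot;\Omega)$. On a union of disjoint regions, $W$ is the sum of its values on the pieces plus the jump of $1_F$ across their common faces. On $\mathcal G$,
$$W(F;A)\ge\operatorname{Per}(F;A)+\int_{A\cap F}\tilde g\ge\tfrac12\operatorname{Per}(F;A)-\Lambda\,\#A.\tag{22}$$

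For $i\in\{0,1\}$ we penalize the blocks whose majority phase is not $i$:
$$q_i(F;A)=\sum_{\text{blocks }Q\subset A}\Big(\int_Q|1_F-i|-\frac{R^3}2\Big)^+,\qquad G_i(A)=\min_F\big(W(F;A)+q_i(F;A)\big).$$
The minimum exists by compactness in $BV$. We always have $|G_i(A)|\le C|A|$, the upper bound coming from $F=\{g<0\}$.

Let $S_0=\{g<-\eta\}$ and $S_1=\{g\le\eta\}$. The function $1_{S_i}$ equals $i$ outside the strong voxels. Therefore, on $\mathcal G$,
$$q_i(S_i;A)=0,\qquad G_i(A)\le W(S_i;A)\le7\Lambda\,\#A.\tag{23}$$

We claim that on $\mathcal G$, if $A$ is partitioned into regions $A_l$ separated by $b$ block faces in total, then
$$0\le G_i(A)-\sum_lG_i(A_l)\le C\Lambda b.\tag{24}$$
The first inequality is clear. For the second, let $F$ attain $G_i$ in some region, and put $\nu(Q)=\operatorname{Per}(F;Q)+q_i(F;Q)$ for each of its blocks. The trace inequality gives
$$\int_{\partial Q}|1_F-i|\le C\Big(\operatorname{Per}(F;Q)+\frac1R\int_Q|1_F-i|\Big)\le C\nu(Q).\tag{25}$$
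The last bound is the relative isoperimetric inequality when $\int_Q|1_F-i|\le\frac34R^3$. Otherwise it follows from $q_i(F;Q)\ge R^3/4$.

Fix a block of this region. Let $U_k$ consist of the blocks of the region at most $k$ steps from it in each coordinate, and put $a_k=\sum_{Q\subset U_k}\nu(Q)$. Compare $F$ with the set equal to $S_i$ in $U_k$ and to $F$ elsewhere. By (25), the jump created on the interface is at most $6\Lambda\,\#U_k+C(a_{k+1}-a_k)$. So (22) and (23) give
$$a_k\le C\Lambda(k+1)^3+C(a_{k+1}-a_k),$$
and hence
$$a_k\le\Lambda(k+1)^3+\frac C{C+1}\,a_{k+1}.$$
The sequence $(a_k)$ is bounded, so iteration yields $a_0\le C\Lambda$. Thus every minimizer has $\int_{\partial Q}|1_F-i|\le C\Lambda$ on each of its blocks. Gluing minimizers for the regions $A_l$ proves (24).

**Step 4. The energy of a dyadic cube.** Changing $g$ in one voxel changes $G_i(A)$ by at most $8$, however large the new value is. To see this, take a minimizer, add the voxel to it if the new value is negative, and remove the voxel otherwise. The terms in $g^\pm$ then vanish on that voxel. The perimeter grows by at most $6$, and the two remaining terms by at most $1$ each.

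Let $T$ be a dyadic cube of side $mR$. When $u_0=0$, the values of $g$ are identically distributed, so $\mathbb EG_i(T)=\gamma_i(m)|T|$ with $\gamma_i(m)$ independent of the position of $T$. By (24) and the bound on the probability of $\mathcal G$,
$$|\gamma_i(2m)-\gamma_i(m)|\le\frac{C\Lambda}{mR^3}+Ce^{-cK^2}\le\frac{C\Lambda}{mR^3}.$$
Put $\gamma_i=\gamma_i(L/R)$. Summing a geometric series gives $|\gamma_i(m)-\gamma_i|\,|T|\le C\Lambda m^2$.

Now let $u_0=u^{\delta,0}$. By (7), the data can be coupled with those for $u_0=0$ so that each voxel differs with probability at most $\delta^2$. So $\mathbb EG_i(T)$ changes by at most $8\delta^2|T|$. By (4), $G_i(T)$ is within $K|T|^{1/2}\le\Lambda m^2$ of its mean, except with probability $e^{-cK^2}$.

Write $\Gamma_i(A)=G_i(A)-\gamma_i|A|$. With probability at least $1/2$, the event $\mathcal G$ holds and
$$|\Gamma_i(T)|\le C\Lambda m^2+8\delta^2|T|\qquad\text{for both $i$ and all such }T.\tag{26}$$
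We work on this event for the rest of the proof.

**Step 5. The energy of an arbitrary region.** We use the majority coarse-graining of Fisher et al. (1984). Given a region $A$, let $A^{(k)}$ be the union of the dyadic cubes of side $2^kR$ which are more than half filled by $A$. Then $A^{(0)}=A$, and the last of these sets is $\emptyset$ or $\Omega$.

The set $A^{(k)}\triangle A^{(k+1)}$ consists of, say, $M_k$ cubes of side $2^kR$. Both $A$ and its complement fill at least $1/16$ of the parent of each of them. The relative isoperimetric inequality gives
$$M_k4^kR^2\le C\operatorname{Per}(A;\Omega).$$
Compare $A^{(k)}$ and $A^{(k+1)}$ with their intersection, using (24) and (26). We obtain
$$|\Gamma_i(A^{(k)})-\Gamma_i(A^{(k+1)})|\le C\Lambda4^kM_k+8\delta^2n.$$
Sum over the at most $K$ values of $k$, and apply (26) to $\Omega$. By (21) and $K\delta^2n\le L^{7/3}/K$, every region satisfies
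$$|\Gamma_i(A)|\le\frac CK\big(\operatorname{Per}(A;\Omega)+L^{7/3}\big).\tag{27}$$

**Step 6. The stripes are lost.** Let $A_1$ be the union of the blocks which are more than half filled by $E$, and let $A_0$ be the union of the others. Then $q_i(E;A_i)=0$. Let $b$ be the number of block faces between $A_0$ and $A_1$, so that $\operatorname{Per}(A_1;\Omega)=R^2b$. Let $U$ be the union of the blocks adjacent to these faces, so that $\#U\le2b$.

The set $E$ fills between $1/4$ and $3/4$ of the union of two blocks sharing such a face. The relative isoperimetric inequality in these pairs gives $\operatorname{Per}(E;U)\ge cR^2b$. By (23) and (24), $G_i(A_i\setminus U)\ge G_i(A_i)-C\Lambda b$. Using (22), and then (21) and (27), we find for large $L$
$$\begin{aligned}W(E;\Omega)&\ge W(E;U)+G_0(A_0\setminus U)+G_1(A_1\setminus U)\\&\ge cR^2b-C\Lambda b+G_0(A_0)+G_1(A_1)\\&\ge c\operatorname{Per}(A_1;\Omega)+n\min(\gamma_0,\gamma_1)-CL^{7/3}/K.\end{aligned}$$
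On the other hand, the minimality of $E$ and (27) give
$$W(E;\Omega)\le\min_iG_i(\Omega)\le n\min(\gamma_0,\gamma_1)+CL^{7/3}/K.$$
Hence $\operatorname{Per}(A_1;\Omega)\le CL^{7/3}/K$, and so $TV(\delta1_{A_1})\le CL^2/K^2\le L^2/8$.

Lemma 4 yields $|A_1\triangle\{u_0=\delta\}|\ge n/8$. At least half of each block of this set lies in $E\triangle\{u_0=\delta\}$. Thus $|E\triangle\{u_0=\delta\}|\ge n/16$ with probability at least $1/2$, which contradicts (18). ∎

## 6 Conclusions

We have found the minimax error of Rician denoising for slices and volumes of bounded variation. Taking the modulus lowers the Gaussian exponent from $1$ to $2/3$ and $6/7$, respectively. The exact likelihood combined with TV lowers it further to $1/2$, because its reaction term vanishes at zero intensity. For slices, ROF with a pointwise correction recovers the optimal exponent. For volumes no convex pointwise fidelity does so, while the tree variation attains the optimal rate with no logarithmic loss.

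These are worst-case results, governed by faint structures, and the constants have not been optimized. In particular, Theorem 3(2) is proved only for very large grids. The results are therefore compatible with the good performance of the non-convex model reported on particular test images.
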